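\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Optimal Encrypted Multimaps in External Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A multimap stores a list of values under each key. In the clear, a multimap with $N$ items fits in linear space, and any list can be retrieved by reading $O(1)$ intervals of memory whose total length is proportional to that of the list. Whether an \emph{encrypted} multimap can do the same, without revealing the lengths of the lists that are not retrieved, is the locality problem of searchable encryption, raised by Cash and Tessaro in 2014. We settle it in the standard model, where searches do not modify the structure. For error probability $2^{-\lambda}$, these bounds are achievable exactly when every list has length $O(N/\lambda)$. If longer lists are allowed, the optimal read overhead jumps from $O(1)$ to $\Theta(\lambda)$. The lower bound places no restriction on how data is encoded or how reads overlap. The upper bound uses cuckoo hashing with blocks of many sizes in one table. For inverted files whose documents are numbered from $1$ to $N$, it gives linear space and constant overhead with no restriction on list lengths.
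\end{abstract}

\section{Introduction}

A \emph{multimap} is a set of $N$ key-value pairs, called \emph{items}. The values paired with a key $k$ form its \emph{list}, whose length we denote by $n_k$. Keys and values are words of $w\ge\log N$ bits. An \emph{encrypted multimap} is kept on an untrusted server and supports the following operations:
\begin{itemize}
\item setup: given the multimap, write an array of words to the server.
\item findAll$(k)$: read cells of the array and return the list of $k$. We call this a \emph{search}.
\end{itemize}
The server sees which cells are read. It may learn $N$ and the lengths of the lists that are retrieved, but nothing about the other lists.

The cost of a scheme has three parts. Its \emph{space} is the length of the array. It has \emph{locality} $d$ and \emph{read efficiency} $R$ if each search for a key $k$ with $n_k\ge1$ reads at most $d$ intervals, of total length at most $Rn_k$. Constant $d$ and $R$ give $O(1+n_k/B)$ I/Os for every block size $B$ at once. The converse also holds, as one sees by taking $B=n_k$.

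\subsection{Motivation}

Angelino, Goodrich, Mitzenmacher and Thaler~\cite{agmt} studied multimaps in external memory, with inverted files as their main example. Using cuckoo hashing with large buckets, they obtained linear space and findAll in $O(1+n_k/B)$ I/Os, however skewed the list lengths are. Encrypted multimaps are the basic component of searchable encryption~\cite{cgko,ck}, and it is natural to want the same bounds for them.

The difficulty is that a compact layout leaks. If lists are stored one after another, the position of one depends on the lengths of the others. If items are scattered at random, nothing leaks, but a search needs $n_k$ seeks. If each power-of-two length has its own padded table, the space grows to $\Theta(N\log N)$. The question is whether linear space, constant locality and constant read efficiency can be had together.

\subsection{Previous Related Work}

Cash and Tessaro~\cite{ct} posed this question. They proved that the answer is no if the cells read by different searches barely overlap. Asharov, Naor, Segev and Shahaf~\cite{anss} then showed that overlap is very useful. With linear space and constant locality, they obtained read efficiency $\tilde O(\log N)$ in general, and $\tilde O(\log\log N)$ when no list is longer than $N^{1-1/\log\log N}$. They also gave the scheme with one table for each length. Asharov, Segev and Shahaf~\cite{ass} used cuckoo hashing to reach read efficiency $\omega(1)/\epsilon+O(\log\log\log N)$ for lists of length $N^{1-\epsilon}$.

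These two papers prove lower bounds for particular families of schemes. For instance, the term $\omega(1)/\epsilon$ is necessary if different lists choose their locations independently. To our knowledge, no lower bound was known for general schemes, and no linear-space scheme with constant locality had constant read efficiency, even for lists of length at most $\sqrt N$.

Demertzis, Papadopoulos and Papamanthou~\cite{dpp} and Minaud and Reichle~\cite{mr} obtained read efficiency $O(\log^{2/3+\epsilon}N)$ and $O(\log^\epsilon N)$ for all lists. They keep the longest lists in an oblivious RAM, so their searches rewrite the server's memory. This is outside the model of~\cite{ct,anss,ass}, which is the one we study. Our lower bound shows that leaving that model was necessary.

Our construction builds on cuckoo hashing~\cite{pr} with several choices~\cite{fpss} and with buckets~\cite{dw}. Bossuat et al.~\cite{bbfmr} place lists by maximum flow for one fixed block size. With independent hash values, a small set of items can collide with non-negligible probability; see Yeo~\cite{yeo} for the resulting trade-offs. We remove such sets before seeing the data, an idea that Applebaum and Kachlon~\cite{ak} used to sample expanders with negligible error.

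\subsection{Our Results}
\label{sec:results}

Throughout, $N$ is a sufficiently large power of two, logarithms are binary, and $n$ is a public upper bound on list lengths. Setup and search share a secret random string that is independent of the multimap. The client may also keep up to $N/256$ words from setup. A search may be interactive and may toss fresh coins, but it changes neither the array nor the client's state.

Call two multimaps \emph{similar} if they have the same numbers of items, keys and distinct values, and their longest lists are equally long. A scheme has \emph{error} $\delta$ if two conditions hold.
\begin{enumerate}
\item Each search returns a wrong answer with probability at most $\delta$.
\item Take two similar multimaps and a set of keys that have the same lists in both. No efficient test, given the addresses read by one search for each of these keys, distinguishes the two multimaps with advantage more than $\delta$.
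\end{enumerate}
This weak requirement is all that our lower bound uses. Our constructions satisfy the usual stronger one, in which the server's whole view is simulated for adaptively chosen searches. Table~\ref{tbl:bounds} lists the bounds.

\begin{table}[hbt]
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Multimaps} & \textbf{Space} & \textbf{Read efficiency} & \textbf{Earlier bound}\\
\hline
$n=O(N/\lambda)$ & $O(N)$ & $O(1)$ & $\omega(1)/\epsilon+O(\log\log\log N)$ \cite{ass}\\
$n=\omega(N/\lambda)$ & $O(N)$ & $\Theta(\lambda)$ & $\tilde O(\log N)$ \cite{anss}\\
all & $N(\log\lambda)^{\Theta(1/d)}$ & $O(1)$ & space $O(N\log N)$ \cite{anss}\\
values in $\{1,\dots,N\}$ & $O(N)$ & $O(1)$ & $\tilde O(\log N)$ \cite{anss}\\
\hline
\end{tabular}
\end{center}
\caption{\label{tbl:bounds}Bounds for a sufficiently large constant locality $d$ and error $2^{-\lambda}$, where $\log N\le\lambda\le N/128$. Each $\Theta$ includes a lower bound for all schemes, for $w\ge2\log N$. The last row and the last column are for negligible error, that is, $N^{-\omega(1)}$. The bound from~\cite{ass} is for $n=N^{1-\epsilon}\le N/\log^3N$.}
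\end{table}

In particular, with negligible error, all three costs can be optimal if and only if $n=o(N/\log N)$. For unrestricted lists, linear space and constant locality force read efficiency $\omega(\log N)$, and every such function is achievable.

Our constructions use a random table of addresses that does not depend on the data. Given this table, setup takes polynomial time. We also show how to draw the table in polynomial time, with negligible error, when $n\le N/\log^{1+\epsilon}N$ and when values lie in $\{1,\dots,N\}$. In the remaining cases we obtain it only by exhaustive search.

\section{Multi-Scale Cuckoo Hashing}
\label{sec:cuckoo}

In this section we place lists of all lengths in one array. No cryptography is involved. We write $N$ for a bound on the total length of the lists, take $n\le N$ to be a power of two, and put $m=N/n$.

\subsection{The Structure}

The \emph{sizes} are $1,2,4,\dots,n$. For each size $s$ there are $N/s$ \emph{labels} of size $s$, and a list of length $s$ will be given one of them. The array has $P=CN$ buckets, where $C$ is a power of two. A \emph{block} of size $s$ is a run of $s$ buckets that starts at a multiple of $s$. Any two blocks are therefore nested or disjoint.

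A \emph{layout} assigns $h$ blocks of size $s$ to each label of size $s$. In a \emph{random} layout all these blocks are independent and uniform. The items of a list may be spread in any way over the blocks of its label.

For a set $X$ of labels, let $\|X\|$ be the sum of their sizes and $U(X)$ the union of their blocks. Let $X_{\ge s}$ be the set of members of $X$ with size at least $s$. We say that $X$ is \emph{$c$-crowded} if $\|X\|>c\,|U(X)|$. By Hall's theorem, lists with label set $A$ can be placed with at most $c$ items per bucket exactly when $A$ has no $c$-crowded subset. A matching algorithm decides this and finds a placement in polynomial time.

\subsection{Crowded Sets and Witnesses}

Crowding is an inequality between sizes, whereas the probability of a collision depends on the number of labels involved. The next two lemmas connect these quantities.

Let $J$ be a set of labels and let $0<\alpha,\gamma\le1$. An \emph{$(\alpha,\gamma)$-witness in $J$} is a pair of disjoint sets $Y,Z\subseteq J$ such that
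\[
U(Z)\subseteq U(Y),\qquad |U(Y)|\le\alpha P,\qquad |Z|>|Y|+\gamma|J|.
\]
Its \emph{order} is $|Z|$.

\begin{lemma}\label{lem:count}
In a random layout, a fixed set $J$ has an $(\alpha,\gamma)$-witness of order $z$ with probability at most $(8\alpha^h/\gamma^2)^z$.
\end{lemma}
\begin{proof}
We may assume $z>\gamma|J|$. The number of subsets of $J$ with at most $z$ members is then at most $\gamma^{-z}(1+\gamma)^{|J|}\le(e/\gamma)^z$. So there are at most $(8/\gamma^2)^z$ candidate pairs. Fix one, and expose the blocks of $Y$. If $|U(Y)|\le\alpha P$, then each of the $hz$ blocks of $Z$ lies inside $U(Y)$ with probability at most $\alpha$, independently.
\end{proof}

\begin{lemma}\label{lem:extract}
Let $c\ge3$, let $X\subseteq I$ be $c$-crowded, and suppose $\gamma\|I\|\le|U(X)|\le\alpha P$. Then there is a size $s$ such that $X_{\ge s}$ is $(c-1)$-crowded and splits into an $(\alpha,\gamma)$-witness in $I_{\ge s}$.
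\end{lemma}
\begin{proof}
Call a block of $X$ maximal if no larger block of $X$ contains it. Let $u_t$ be the number of distinct maximal blocks of size $t$. The set $U(X_{\ge s})$ is the disjoint union of the maximal blocks of size at least $s$. Let $x_t$ and $i_t$ count the labels of size $t$ in $X$ and $I$, and define
\[
e_t=x_t-(c-1)u_t-\gamma i_t,\qquad
E_s=\sum_{t\ge s}te_t=\|X_{\ge s}\|-(c-1)|U(X_{\ge s})|-\gamma\|I_{\ge s}\|,
\]
where sums range over sizes. The hypotheses give $E_1>0$. Let $s$ be the largest size with $E_s>0$. Then $X_{\ge s}$ is $(c-1)$-crowded. Since $E_t\le0$ for $t>s$, we also have
\[
\sum_{t\ge s}e_t=\sum_{t\ge s}\frac{E_t-E_{2t}}{t}=\frac{E_s}{s}-\sum_{t>s}\frac{E_t}{t}>0.
\]
With $u=\sum_{t\ge s}u_t$, this gives $|X_{\ge s}|>2u+\gamma|I_{\ge s}|$. For each maximal block of size at least $s$, put into $Y$ one label of $X$ that has this block. Let $Z=X_{\ge s}\setminus Y$. Then $U(Y)=U(X_{\ge s})$ and $|Y|\le u$, so $|Z|>|Y|+\gamma|I_{\ge s}|$.
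\end{proof}

If $X$ is $3$-crowded and $\|X\|\le N$, we define its \emph{density} to be the power of two $\alpha$ with $\alpha P/2<|U(X)|\le\alpha P$. As $|U(X)|<N/3$, the density is at most $1/(2C)$.

\subsection{Failure Probability}
\label{sec:failure}

Set $h=5$ and $C=2^{12}$. In this subsection and the next, $\alpha=2^{-i}$ with $i\ge13$, and an $\alpha$-witness means an $(\alpha,\alpha^2)$-witness. The bound in Lemma~\ref{lem:count} becomes $(8\alpha)^z$.

Call a layout \emph{good} if, for every $\alpha$ and every size $s\ge\alpha^2n$, there is no $\alpha$-witness in the set of all labels of size at least $s$. For each $\alpha$ there are at most $2i+1$ such sizes, and $\sum_{z\ge1}(8\alpha)^z\le16\alpha$. So a random layout fails to be good with probability at most
\begin{equation}\label{eq:good}
\sum_{i\ge13}(2i+1)\cdot16\cdot2^{-i}=\frac{928}{8192}<\frac18 .
\end{equation}
Goodness does not depend on which labels are in use. We show that it leaves only very unlikely obstructions.

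\begin{theorem}\label{thm:cuckoo}
Suppose $m\ge\log N$, and fix a set $A$ of labels with $\|A\|\le N$. The probability that a random layout is good and $A$ has a $3$-crowded subset is at most $2^{-8m}$. Hence, in a uniformly random good layout, lists with labels $A$ fit with three items per bucket, except with probability at most $2^{-m}$.
\end{theorem}
\begin{proof}
Let $I(\alpha)$ consist of $A$ together with all labels of size at least $\alpha^2n$. Then $\|I(\alpha)\|\le(2i+2)N$, so
\[
\alpha^2\|I(\alpha)\|\le\alpha N\le\alpha P/2 .
\]
Thus Lemma~\ref{lem:extract} applies, with $I=I(\alpha)$ and $\gamma=\alpha^2$, to any $3$-crowded $X\subseteq A$ of density $\alpha$. It produces an $\alpha$-witness in some $I(\alpha)_{\ge s}$.

The sets $I(\alpha)_{\ge s}$ do not depend on the layout. Summing Lemma~\ref{lem:count} over sizes, orders and densities gives, for $\alpha_0\le2^{-13}$ and $z_0\ge1$,
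\begin{equation}\label{eq:tail}
\Pr\bigl[\text{some $I(\alpha)_{\ge s}$ with $\alpha\le\alpha_0$ has an $\alpha$-witness of order}\ge z_0\bigr]
\le N^2(8\alpha_0)^{z_0}.
\end{equation}
Here we used two geometric sums and $4(\log N+1)\le N^2$.

If $s\ge\alpha^2n$, then $I(\alpha)_{\ge s}$ is the set of all labels of size at least $s$, and a good layout has no witness in it. If $s<\alpha^2n$, then $I(\alpha)_{\ge s}$ contains all $m/\alpha^2$ labels of size $\alpha^2n$, so the witness has order more than $m$. By~\eqref{eq:tail}, this has probability at most $N^22^{-10m}\le2^{-8m}$. The last statement follows from~\eqref{eq:good}.
\end{proof}

\subsection{Drawing a Layout in Polynomial Time}

We do not know how to test goodness efficiently. If $m$ is slightly larger, however, it is enough to exclude very small crowded sets. These can be found by random sampling, in the spirit of color-coding~\cite{ayz}.

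\begin{theorem}\label{thm:efficient}
Fix $\epsilon>0$. Suppose $m\ge\log^{1+\epsilon}N$, and let $\lambda=\log N\sqrt{\log\log N}$. A layout can be drawn in expected polynomial time so that each fixed $A$ with $\|A\|\le N$ has a $7$-crowded subset with probability at most $2^{-\lambda}$.
\end{theorem}
\begin{proof}
Let $k=\lceil40\lambda/\log(m/\lambda)\rceil$ and $t=\lceil\log4k\rceil$. Then $k=O(\log N/\sqrt{\log\log N})$, so $4k\le m$ and $(4t)^{2k}=N^{o(1)}$. A \emph{flaw} is a $3$-crowded set of fewer than $2k$ labels whose sizes lie in $(s/4k,s]$ for some size $s$. Such a range contains at most $t$ sizes.

Draw a random layout and run $N^2$ trials for each size $s$. A trial selects each label with size in $(s/4k,s]$ independently with probability $1/(4t)$. If the selected labels have total size at most $N$ and contain a $3$-crowded set, we reject the layout and start again. The selections are independent of the layout. By~\eqref{eq:good} and Theorem~\ref{thm:cuckoo}, we reject with probability at most $1/8+N^32^{-8m}\le1/2$.

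Suppose the layout has a flaw. A trial for the right size selects all of it with probability at least $(4t)^{-2k}$. The flaw has total size at most $2kn\le N/2$. The other selected labels have expected total size at most $N/4$, so their total is at most $N/2$ with probability at least $1/2$. Each such trial therefore rejects with probability at least $1/N$, and the layout is accepted with probability at most $e^{-N}$.

Now suppose that $A$ has a $7$-crowded subset $X$ in a random layout, and let $\alpha$ be its density. As in the proof of Theorem~\ref{thm:cuckoo}, some $X_{\ge s}$ is $6$-crowded and splits into an $\alpha$-witness in $I(\alpha)_{\ge s}$. That set contains the $m$ labels of size $n$, so the witness has order $z>\alpha^2m$. Put $\alpha_1=\sqrt{\lambda/m}$, which is at most $2^{-13}$ for large $N$. There are three cases.
\begin{enumerate}
\item $\alpha>\alpha_1$. Then $z>\lambda$. By~\eqref{eq:tail}, this has probability at most $N^22^{-10\lambda}\le2^{-8\lambda}$.
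\item $\alpha\le\alpha_1$ and $z\ge k$. We have $(8\alpha_1)^k\le\alpha_1^{k/2}\le2^{-10\lambda}$, so~\eqref{eq:tail} gives the same bound.
\item $z<k$. Then $X_{\ge s}$ has fewer than $2k$ labels. Let $s^*$ be their largest size. Discarding those of size at most $s^*/4k$ removes at most half of the total size, and leaves a flaw.
\end{enumerate}
Conditioned on acceptance, the failure probability is at most $2(2\cdot2^{-8\lambda}+e^{-N})\le2^{-\lambda}$.
\end{proof}

\subsection{Layouts That Never Fail}

When only a few sizes occur, a little extra space removes failures altogether.

\begin{theorem}\label{thm:few}
Suppose that only $L\ge1$ of the sizes have labels, and let $r\ge1$ be an integer. There is a layout with $h=3r+1$ and $C=O(L^{1/r})$ in which no set of total size at most $N$ is $3$-crowded.
\end{theorem}
\begin{proof}
Let $C$ be the least power of two with $C\ge64$ and $C^r\ge2L$. Let $I$ be the set of all labels, so $\|I\|=LN$. For $\alpha\le1/C$ we have $\alpha^r\|I\|\le\alpha P/2$. By Lemma~\ref{lem:extract}, a $3$-crowded set of total size at most $N$ and density $\alpha$ yields an $(\alpha,\alpha^r)$-witness in one of the $L$ nonempty sets $I_{\ge s}$. By Lemma~\ref{lem:count}, a random layout has such a witness with probability at most
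\[
L\sum_{\alpha\le1/C}\ \sum_{z\ge1}(8\alpha^{r+1})^z\le32LC^{-r-1}\le1/4,
\]
where $\alpha$ ranges over powers of two.
\end{proof}

\section{Combining Cuckoo Hashing and Encryption}
\label{sec:combine}

We now build an encrypted multimap. Round each list length up to a power of two. The total is less than $2N$, so we use Section~\ref{sec:cuckoo} with $2N$ in place of $N$ and with room for seven items per bucket. The surrounding steps are standard; compare~\cite{anss}. The secret consists of a random permutation $\pi$ of the $(w+1)$-bit strings and a random pad for each cell.

\begin{itemize}
\item setup: Draw a layout, and give the lists distinct, uniformly random labels of the correct sizes. Place the items by a matching, storing each value with its key. If there is no placement, leave the buckets empty.

Next, give each key $k$ the \emph{tag} $\pi(0,k)$, and add dummy tags $\pi(1,i)$ until there are $N$ tags. Build a static dictionary~\cite{fks} that assigns a record to each tag. It uses $O(N)$ words and $O(1)$ probes per lookup, and its shape depends only on the set of tags. The record of $k$ holds $n_k$ and the addresses of its blocks. Finally, mask every cell with its pad.

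\item findAll$(k)$: Look up $\pi(0,k)$. If it is present, read all the blocks named in its record, and return the values stored there with key $k$.
\end{itemize}

The server's view can be simulated exactly from the public parameters, the lengths of the retrieved lists, and the knowledge of which searches repeat. The simulator outputs a uniformly random array. It draws a layout and a uniformly random set of $N$ tags, and builds the dictionary. For each new key with a nonempty list, it chooses uniformly an unused tag and an unused label of the right size. For each new absent key, it chooses uniformly an unused string that is not a tag.

This is the real distribution, even for adaptive searches. The pads make the array independent of everything else, and tags and labels are sampled without replacement. The addresses read do not depend on whether placement succeeded. To obtain a short secret, replace $\pi$ and the pads by pseudorandom ones; this adds their distinguishing advantage to the error.

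It remains to choose the parameters and to store the longest lists. We obtain the following theorem.

\begin{theorem}\label{thm:upper}
Let $\log N\le\lambda\le N$. There are encrypted multimaps with error $2^{-\lambda}$ and the following costs.
\begin{enumerate}
\item[(a)] For $n=O(N/\lambda)$: space $O(N)$, locality $O(1)$ and read efficiency $O(1)$.
\item[(b)] For any $n$: space $O(N)$, locality $O(1)$ and read efficiency $O(\lambda)$.
\item[(c)] For any $n$ and any constant integer $r\ge1$: space $O(N(\log\lambda)^{1/r})$, with locality and read efficiency $O(r)$.
\end{enumerate}
For $\lambda=\log N\sqrt{\log\log N}$, the costs in (a) are achieved with expected polynomial setup time, including the drawing of the layout, in each of these cases:
\begin{enumerate}
\item[(d)] $n\le N/\log^{1+\epsilon}N$ for a fixed $\epsilon>0$;
\item[(e)] $n$ is arbitrary and all values lie in $\{1,\dots,N\}$.
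\end{enumerate}
\end{theorem}
\begin{proof}
Let $n_0$ be the largest power of two not exceeding $N/\lambda$. Call a list \emph{short} if its length is at most $n_0$, and \emph{long} otherwise. Store the short lists as above, with a random good layout. Labels are chosen independently of the layout and $m\ge2\lambda$, so by Theorem~\ref{thm:cuckoo} placement fails with probability at most $2^{-\lambda}$.

For (b), concatenate the long lists in a second masked array with room for $N$ items. A search for a long list reads all of it, which is $O(\lambda n_k)$ words. For (a) and (c), store the long lists in a second array using Theorem~\ref{thm:few}, again with random labels. They have $L=O(1)$ sizes in case (a), where we take $r=1$, and $L=O(\log\lambda)$ sizes in case (c). Part (d) uses Theorem~\ref{thm:efficient} for all lists.

For (e), use (d) on the lists of length at most $N/\log^2N$. The others have $O(\log\log N)$ sizes. By coding the gaps between consecutive values, a list of size $s$ takes $O(s\log(2N/s))=O(s\log\log N)$ bits. For each of these sizes, make a masked table of $2N/s$ slots of this length, and put each list in a uniformly random unused slot. The tables occupy $O(N(\log\log N)^2)$ bits in total, which is $O(N)$ words. In each case the simulator extends in the evident way, by sampling labels or slots without replacement.
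\end{proof}

\section{A Lower Bound for Long Lists}
\label{sec:lower}

\subsection{Overview}

Classify each search by the part of the array that it reads. If searches are local and efficient, a constant number of \emph{types} suffices, and each type corresponds to a small fraction of the array. We will show that, with probability well above $2^{-\lambda}$, more data is retrieved through one type than its cells can hold.

If lists of different lengths chose their types independently, this would be easy. A general scheme, though, can steer short lists away from a type that long lists have filled. We prevent this by always including a \emph{sample} of lists of each length. The samples together take only a quarter of the multimap, and they reveal a popular type for each length. We then pick many lengths with the same popular type. For one length at a time, we add a large batch of lists and keep those that have this type. Security lets us drop the rest of the batch, which makes room for the next one.

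Keeping these lists means conditioning on a rare event. But the sample for the next length has so many lists that it predicts its batch correctly even under this conditioning. This last step is a form of the double-sample argument of Vapnik and Chervonenkis~\cite{vc}.

\subsection{Full Description}

\begin{theorem}\label{thm:lower}
Let $C,d\ge1$, let $Q$ be the least power of two that is at least $(2048Cd)^d$, and let $K=Q^{4Q^2+4}$. Suppose that $w\ge2\log N$, $\lambda\le N/128$ and $KN/\lambda\le n\le N$. In every scheme with space $CN$, locality $d$ and error $2^{-\lambda}$, some search for a list of length at most $KN/\lambda$ reads more than $N/(1024d)$ cells. In particular,
\[
R>\frac{\lambda}{1024\,d\,K}.
\]
\end{theorem}

We devote this subsection to the proof. Suppose that no such search exists, and write $\delta=2^{-\lambda}$. The hypotheses imply $N\ge128\lambda\ge128K$.

\paragraph{Types.}
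Cut the array into segments of $\lfloor N/(512d)\rfloor\ge N/(1024d)$ cells. There are at most $2048Cd$ segments. The \emph{type} of a search is the $d$-tuple of segments in which its intervals begin, padded with the first segment if necessary. There are at most $Q$ types. The \emph{region} of a type consists of its segments and their successors, and has at most $N/256$ cells. A search for a list of length at most $KN/\lambda$ reads only cells in the region of its type. By the type of a list we mean the type of one search for its key.

\paragraph{Lengths.}
Let $L=Q^2$. Let $m_L$ be the largest power of two not exceeding $\lambda/4$, and define
\[
m_j=m_L\,Q^{-4(L-j)}\quad(0\le j\le L),\qquad s_j=\frac{N}{4m_j}\quad(1\le j\le L).
\]
These numbers are powers of two. From $m_L>\lambda/8$ and $\lambda\ge K$ we get $m_0\ge Q^3$ and
\[
128\le s_L<\dots<s_1\le KN/\lambda .
\]
For each $j$, the \emph{sample} of class $j$ consists of $m_j/Q^2$ lists of length $s_j$. The $L$ samples hold $N/4$ items in all. A \emph{batch} of class $j$ consists of $m_j$ further lists of length $s_j$, which also hold $N/4$ items. The first $m_j/(8Q)$ lists of a batch are its \emph{retained} lists. They hold $N/(32Q)$ items.

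\paragraph{Experiments.}
An \emph{experiment} contains all the samples, at most one whole batch, and the retained lists of at most $Q$ other batches. These lists hold between $N/4$ and $17N/32$ items, and there are fewer than $N/8$ of them. Add filler lists, each of length between $1$ and $6$, to reach exactly $N/4$ lists and $N$ items. Assign $N/4$ fixed keys to the lists by a uniformly random bijection. Draw the $N$ values uniformly without replacement from all $w$-bit words. Run setup on the resulting multimap, and search once for each list that is not a filler. We use two facts.

\begin{enumerate}
\item[(S)] \emph{Symmetry.} Permuting lists of equal length does not change the joint distribution of the types. This holds because setup sees only the multimap, and the keys and values were assigned symmetrically.

\item[(T)] \emph{Transfer.} Consider an efficiently testable event that depends only on the types of lists common to two experiments. Its probabilities in the two experiments differ by at most $\delta$. To see this, couple the experiments so that the common lists have the same keys and values. The two multimaps are similar, since each has $N/4$ keys, $N$ distinct values and longest list $s_1$. Searches do not affect one another, so we may search for the common lists alone. Now apply the definition of error and average over the coupling.
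\end{enumerate}
All the events below are tested by counting types.

\paragraph{Choosing a type.}
Let $\mathcal X_0$ be the experiment that has only the samples and fillers. In each sample, some type occurs on at least a $1/Q$ fraction of the lists. So there are types $b_1,\dots,b_L$ for which the event
\[
F_0:\quad\text{for every $j$, at least $m_j/Q^3$ lists in the sample of class $j$ have type $b_j$}
\]
has probability at least $Q^{-L}\ge2^{-2m_0}$ in $\mathcal X_0$. Since $L=Q^2$, there are classes $j_1<\dots<j_Q$ with a common value $b=b_{j_1}=\dots=b_{j_Q}$. Put $j_0=0$.

For $1\le t\le Q$, let $\mathcal X_t$ be the experiment with the samples, the retained lists of classes $j_1,\dots,j_{t-1}$, and the whole batch of class $j_t$. Let $F_t$ be the event that $F_0$ holds and all retained lists of classes $j_1,\dots,j_t$ have type $b$. Let $p_t$ be the probability of $F_t$ in $\mathcal X_t$.

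\begin{lemma}\label{lem:fill}
For $0\le t\le Q$ we have $p_t\ge2^{-2m_{j_t}}$.
\end{lemma}
\begin{proof}
The case $t=0$ was shown above. Let $t\ge1$, and write $m=m_{j_t}$ and $m'=m_{j_{t-1}}$. Then $m\ge Q^4m'$. We work in $\mathcal X_t$. By (T) and induction, $\Pr[F_{t-1}]\ge2^{-2m'}-\delta$.

Let $H$ be the event that the sample of class $j_t$ has at least $r=m/Q^3$ lists of type $b$, while the batch has fewer than $m/(8Q)$. Let $x$ be the number of lists of type $b$ in this sample and batch together. The event $H$ requires
\[
x<m/Q^2+m/(8Q)\le m/(4Q).
\]
Condition on such a value of $x$. By (S), any $r$ given lists of the sample all have type $b$ with probability at most $(x/m)^r\le(4Q)^{-r}$. The sample has $Qr$ lists, so
\[
\Pr[H]\le\binom{Qr}{r}(4Q)^{-r}\le(e/4)^r\le2^{-r/2}\le2^{-4m'}.
\]
Also $\delta\le2^{-4m_L}\le2^{-4m'}$. Therefore
\[
\Pr[F_{t-1}\text{ and not }H]\ge2^{-2m'}-2\cdot2^{-4m'}\ge2^{-2m'-1}.
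\]
On this event, at least $m/(8Q)$ lists of the batch have type $b$. The event $F_{t-1}$ does not involve the batch. So by (S), the probability that $F_{t-1}$ holds and a given set of $m/(8Q)$ batch lists all have type $b$ is the same for every such set. It equals $p_t$, and there are at most $2^m$ sets. Hence $p_t\ge2^{-m}\,2^{-2m'-1}\ge2^{-2m}$.
\end{proof}

\paragraph{Overfilling the region.}
In $\mathcal X_Q$, the retained lists hold $N/32$ items, and there are at most $m_L$ of them. The probability that a search for one of them errs is at most $m_L\delta$.

Fix the secret, the assignment of keys and the coins of the searches. All of these are independent of the values. If $F_Q$ holds and none of these searches errs, then the retained lists are determined by the client's stored words and the contents of the region of $b$. These are at most $N/128$ words. So the tuple of retained lists belongs to a fixed set of at most $2^{wN/128}$ tuples.

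On the other hand, the values were drawn at random. Any particular tuple occurs with probability at most $(N/2^w)^{N/32}\le2^{-wN/64}$. It follows that
\[
p_Q\le2^{-wN/128}+m_L\delta\le(1+m_L)\,2^{-4m_L}<2^{-2m_L}.
\]
This contradicts Lemma~\ref{lem:fill} and proves Theorem~\ref{thm:lower}. \qed

\subsection{Consequences}

For constant $C$ and $d$, the number $K$ is a constant. Theorems~\ref{thm:upper} and~\ref{thm:lower} thus give the first two rows of Table~\ref{tbl:bounds}. The following corollary gives the third row and the statements about negligible error.

\begin{corollary}
Let $w\ge2\log N$, and consider schemes with constant locality $d$.
\begin{enumerate}
\item[(a)] With linear space and negligible error, constant read efficiency is achievable, for some constant $d$, if and only if $n=o(N/\log N)$. For $n=N$, the read efficiency must be $\omega(\log N)$.
\item[(b)] For $n=N$ and error $2^{-\lambda}$ with $\log N\le\lambda\le N/128$, read efficiency at most $\sqrt\lambda$ requires space $\Omega(N(\log\lambda)^{1/(3d)})$.
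\end{enumerate}
\end{corollary}
\begin{proof}
If $n=o(N/\log N)$, apply Theorem~\ref{thm:upper}(a) with $\lambda=N/n$. Otherwise $n\ge cN/\log N$ for some $c>0$ and infinitely many $N$. For any constant $a\ge K/c$, the error is eventually below $2^{-a\log N}$. Theorem~\ref{thm:lower} then gives $R>a\log N/(1024dK)$ for all large such $N$. This proves (a).

For (b), either $K>\lambda$, or Theorem~\ref{thm:lower} applies and gives $K>\sqrt\lambda/(1024d)$. In both cases $Q^3\ge\log K=\Omega(\log\lambda)$. As $Q\le2(2048Cd)^d$, we get $C=\Omega((\log\lambda)^{1/(3d)})$.
\end{proof}

\section{Conclusion}

We have determined when a static encrypted multimap can be searched as cheaply as a plaintext one. Lists of length $O(N/\lambda)$ cost only constant factors, because a single cuckoo table holds all their sizes with failure probability $2^{-\Omega(N/n)}$. Longer lists of arbitrary words force some searches to read a constant fraction of the array, or else force superlinear space.

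Two questions remain. The first is whether searches that write to the server, or that update the client's state, can achieve constant overhead for all lists; our lower bound does not apply to them. The second is whether suitable layouts can be drawn in polynomial time all the way up to $n=o(N/\log N)$. We have also made no attempt to optimize constants, and those in Section~\ref{sec:cuckoo} would need to be reduced before the scheme is practical.

\begin{thebibliography}{99}
\small

\bibitem{ayz} N.~Alon, R.~Yuster, and U.~Zwick. Color-coding. \emph{J. ACM}, 42(4), 1995.

\bibitem{agmt} E.~Angelino, M.~T. Goodrich, M.~Mitzenmacher, and J.~Thaler. External-memory multimaps. In \emph{ISAAC}, 2011. arXiv:1104.5533.

\bibitem{ak} B.~Applebaum and E.~Kachlon. Sampling graphs without forbidden subgraphs and unbalanced expanders with negligible error. In \emph{FOCS}, 2019.

\bibitem{anss} G.~Asharov, M.~Naor, G.~Segev, and I.~Shahaf. Searchable symmetric encryption: Optimal locality in linear space via two-dimensional balanced allocations. In \emph{STOC}, 2016.

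\bibitem{ass} G.~Asharov, G.~Segev, and I.~Shahaf. Tight tradeoffs in searchable symmetric encryption. In \emph{CRYPTO}, 2018.

\bibitem{bbfmr} A.~Bossuat, R.~Bost, P.-A. Fouque, B.~Minaud, and M.~Reichle. SSE and SSD: Page-efficient searchable symmetric encryption. In \emph{CRYPTO}, 2021.

\bibitem{ct} D.~Cash and S.~Tessaro. The locality of searchable symmetric encryption. In \emph{EUROCRYPT}, 2014.

\bibitem{ck} M.~Chase and S.~Kamara. Structured encryption and controlled disclosure. In \emph{ASIACRYPT}, 2010.

\bibitem{cgko} R.~Curtmola, J.~Garay, S.~Kamara, and R.~Ostrovsky. Searchable symmetric encryption: Improved definitions and efficient constructions. In \emph{CCS}, 2006.

\bibitem{dpp} I.~Demertzis, D.~Papadopoulos, and C.~Papamanthou. Searchable encryption with optimal locality: Achieving sublogarithmic read efficiency. In \emph{CRYPTO}, 2018.

\bibitem{dw} M.~Dietzfelbinger and C.~Weidling. Balanced allocation and dictionaries with tightly packed constant size bins. \emph{Theoret. Comput. Sci.}, 380, 2007.

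\bibitem{fpss} D.~Fotakis, R.~Pagh, P.~Sanders, and P.~Spirakis. Space efficient hash tables with worst case constant access time. \emph{Theory Comput. Syst.}, 38(2), 2005.

\bibitem{fks} M.~L. Fredman, J.~Koml\'os, and E.~Szemer\'edi. Storing a sparse table with $O(1)$ worst case access time. \emph{J. ACM}, 31(3), 1984.

\bibitem{mr} B.~Minaud and M.~Reichle. Dynamic local searchable symmetric encryption. In \emph{CRYPTO}, 2022.

\bibitem{pr} R.~Pagh and F.~F. Rodler. Cuckoo hashing. \emph{J. Algorithms}, 51(2), 2004.

\bibitem{vc} V.~N. Vapnik and A.~Ya. Chervonenkis. On the uniform convergence of relative frequencies of events to their probabilities. \emph{Theory Probab. Appl.}, 16(2), 1971.

\bibitem{yeo} K.~Yeo. Cuckoo hashing in cryptography: Optimal parameters, robustness and applications. In \emph{CRYPTO}, 2023. arXiv:2306.11220.

\end{thebibliography}

\end{document}
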